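\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\Id{{\rm Id}}
\let\eps=\varepsilon
\let\wt=\widetilde
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem*{thmstar}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Partial regularity of vacuum free boundaries]{Partial regularity of vacuum free boundaries for three-dimensional incompressible viscous flows with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lions asked whether the boundary of a density patch keeps its regularity under the inhomogeneous incompressible Navier-Stokes equations (INS). In dimension three, the available answers need a short time or a smallness condition. We prove partial regularity results for \emph{data of any size and any bounded density, vacuum included}. For every finite-energy weak solution and at every time, all points outside a set of Hausdorff dimension at most one lie on a trajectory along which the flow is approximately differentiable. This follows from a scale-invariant inequality: the flow is bi-Lipschitz outside a set whose $s$-dimensional content, for any $s>1$, is bounded in terms of the dissipated energy alone. For a patch or a vacuum bubble, we deduce that the interface is still rectifiable at the first blow-up time, and that its essential boundary has a measure-theoretic tangent plane outside a set of dimension at most one. The exponent is that of Caffarelli, Kohn and Nirenberg, but the proof uses neither the pressure nor a local energy inequality.
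\end{abstract}
\maketitle

\section{Introduction}

This paper deals with large solutions of the inhomogeneous incompressible Navier-Stokes equations in $\R^3$,
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P=\nu\Delta u,\\
&\nabla\cdot u=0,
\end{aligned}\right.\tag{INS}
\end{equation}
with data $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$. Here $\rho$ is the density, $u$ the velocity, $P$ the pressure and $\nu>0$ the viscosity. We only suppose that
\begin{equation}\label{data}
0\le\rho_0\le\rho_*,\qquad E_0:=\int_{\R^3}\rho_0|u_0|^2\,dx<\infty .
\end{equation}
The main example is the \emph{density patch}
\begin{equation}\label{patch}
\rho_0=\rho_+\mathbf 1_{\Omega_0}+\rho_-\mathbf 1_{\R^3\setminus\Omega_0},\qquad \rho_\pm\ge0,\quad\rho_+\ne\rho_-,\tag{Patch}
\end{equation}
where $\Omega_0$ is a bounded open set of class $\mathcal C^1$, not necessarily connected. It describes drops in vacuum if $\rho_-=0$, and vacuum bubbles if $\rho_+=0$. Lions \cite[page 34]{PLL} asked whether the regularity of the free boundary persists along his global weak solutions.

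In dimension three, Danchin and Mucha \cite{DM19} and Prange and Tan \cite{PT} gave a positive answer on the life-span of the strong solution. Their results say nothing about the interface when that solution breaks down. They leave open, for instance, that it becomes nowhere differentiable at that moment, or fills a set of positive volume. We show that neither can happen, see Theorem \ref{thmC}.

\subsection{A brief state of the art}

\paragraph{\underline{Weak and strong solutions}}
Let $\mathcal D^{1,2}:=\{z\in L^6(\R^3);\ \nabla z\in L^2(\R^3)\}$. For $T=\infty$, the notation $[0,T]$ means $[0,\infty)$.

\begin{defi}[weak solutions]\label{defweak}
A finite-energy weak solution on $[0,T]$ is a distributional solution $(\rho,u)$ of the Cauchy problem for \eqref{INS} such that
\begin{gather*}
0\le\rho\le\rho_*,\qquad \rho\in\mathcal C([0,T];L^1_{\rm loc}),\qquad u\in L^2(0,T;\mathcal D^{1,2}),\\
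\|\sqrt\rho u(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u\|_{L^2}^2\,d\tau\le E_0\quad\text{for a.e. }t.
\end{gather*}
\end{defi}

Global weak solutions with vacuum were constructed by Simon \cite{Si} in bounded domains. Lions \cite{PLL} treated the whole space, under conditions at infinity which hold for \eqref{patch}. By the theory of DiPerna and Lions \cite{DL}, the density is transported by a measure-preserving flow $X(t,t_0,x)$, defined for almost every $x$; see Appendix \ref{A}. For smoother velocities one has the following result.

\begin{thmstar}[{\cite{PT}}]
Assume \eqref{data}, $u_0\in\mathcal D^{1,2}$ and $\nabla\cdot u_0=0$. There is a unique strong solution on a maximal interval $[0,T_*)$. For $T<T_*$, it is a finite-energy weak solution on $[0,T]$, it satisfies
\[
\nabla u\in L^\infty(0,T;L^2)\cap L^1(0,T;L^\infty),\qquad \sqrt\rho u_t,\ \nabla^2u,\ \sqrt t\,\nabla u_t\in L^2((0,T)\times\R^3),
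\]
and its flow consists of $\mathcal C^{1,\gamma}$ diffeomorphisms for all $\gamma<\frac12$. If the quantity $\nu^{-2}\rho_*^{3/2}E_0^{1/2}\|\nabla u_0\|_{L^2}$ is small, then $T_*=\infty$.
\end{thmstar}

If $T_*<\infty$, the density extends to $t=T_*$ by \cite{DL}, and we obtain a weak solution on $[0,T_*]$.

\medskip
\paragraph{\underline{Lions' problem}}
In dimension two the problem is now well understood for large data. We refer to \cite{LZ,GGJ} for positive densities, to \cite{DM19,PT,HSWZ1} for vacuum, and to the recent works of \v Skondri\'c and Violini \cite{SV,Vi} for critical velocities. In dimension three, the smallness condition has been lowered to the space $\dot H^{1/2}$ by Hao, Shao, Wei and Zhang \cite{HSWZ2}; see also \cite{Z,HNSWZZ}. We know of no published result on the regularity of the interface at a singular time.

\medskip
\paragraph{\underline{Partial regularity and trajectories}}
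For constant density, the theory of Scheffer \cite{Sch} and of Caffarelli, Kohn and Nirenberg \cite{CKN} shows that the singular set of a suitable weak solution has zero one-dimensional measure. Robinson and Sadowski \cite{RS} proved that almost every trajectory of such a solution avoids the singular set. For general Leray solutions, trajectories were constructed by Foias, Guillop\'e and Temam \cite{FGT85}, and Galeati \cite{Ga} proved that they are unique for almost every initial point.

The theory of \cite{CKN} rests on a local energy inequality and on the integrability of the pressure. For \eqref{INS} one has
\[
-\Delta P=\partial_t\nabla\cdot(\rho u)+\nabla\cdot\nabla\cdot(\rho u\otimes u).
\]
Because of the first term on the right, neither ingredient is known for general bounded densities; see the discussion in \cite[Chapter 2]{PLL}. One is left with the general theory of Sobolev vector fields. There, Crippa and De Lellis \cite{CDL} showed that the flow is Lipschitz outside a set of small \emph{volume}. This gives no information on a prescribed surface, and indeed Sobolev fields can destroy all the Sobolev regularity of a transported density at once \cite{ACM}.

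\subsection{Main results}

We first say which trajectories we follow. We identify $u(t,\cdot)$ with its precise representative, set to zero outside its Lebesgue points. For $\eta\in(0,\frac12)$ let
\begin{equation}\label{defh}
h_\eta(t,x)^2:=\int_{\R^3}|\nabla u(t,y)|^2\big(1+|x-y|^{-1-2\eta}\big)\,dy .
\end{equation}

\begin{defi}[tame trajectories]
A trajectory on an interval $I$ is a locally absolutely continuous curve such that $\dot\gamma(t)=u(t,\gamma(t))$ for a.e.\ $t\in I$. It is \emph{tame} if $\int_Ih_\eta(t,\gamma(t))^2\,dt<\infty$ for some $\eta\in(0,\frac12)$.
\end{defi}

Almost every trajectory of the flow $X$ is tame, and two tame trajectories which meet coincide; see Lemma \ref{lem-tame}. Tame trajectories thus provide a canonical pointwise version of $X$.

Our first result is quantitative. We write $\cH^s$ for the Hausdorff measure, and $\cH^s_\infty(E):=\inf\{\sum_ir_i^s;\ E\subset\bigcup_iB(x_i,r_i)\}$ for the Hausdorff content.

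\begin{thma}[dissipation controls deformation]\label{thmA}
Let $(\rho,u)$ be any finite-energy weak solution on $[0,T]$. Let $I\subset[0,T]$ be a closed interval, possibly unbounded, and let $t_0\in I$, $s\in(1,3]$ and $\delta\in(0,\frac12]$. There is a closed set $G\subset\R^3$ with
\begin{equation}\label{content}
\cH^s_\infty(\R^3\setminus G)\le C_s\Big(\frac{\rho_*}{\nu\delta^2}\int_I\|\nabla u\|_{L^2}^2\,dt\Big)^s
\end{equation}
such that for each $x\in G$ there is a tame trajectory $\gamma_x$ on $I$ with $\gamma_x(t_0)=x$, and
\begin{equation}\label{bilip}
|\gamma_x(t)-\gamma_y(t)-(x-y)|\le\delta|x-y|\qquad\text{for all }x,y\in G,\ t\in I .
\end{equation}
The constant $C_s$ depends only on $s$.
\end{thma}

Next comes the partial regularity of the flow.

\begin{thma}[partial regularity of the flow]\label{thmB}
Let $(\rho,u)$ be any finite-energy weak solution on $[0,T]$, and let $t_0\in[0,T]$.

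\smallskip
{\rm(i)} There is a set $S(t_0)\subset\R^3$ of Hausdorff dimension at most $1$ such that every $x\notin S(t_0)$ is the position at time $t_0$ of a tame trajectory defined on a neighborhood of $t_0$ in $[0,T]$.

\smallskip
{\rm(ii)} Let $\gamma$ be a tame trajectory on a compact interval $I\ni t_0$. There are invertible matrices $M(t,t_0)$, continuous in $t\in I$, such that
\begin{equation}\label{apdiff}
\sup_{t\in I}\Big|\frac{X(t,t_0,\gamma(t_0)+rz)-\gamma(t)}r-M(t,t_0)z\Big|\longrightarrow0\qquad\text{as }r\to0,
\end{equation}
locally in measure with respect to $z\in\R^3$. Moreover $M(t_0,t)=M(t,t_0)^{-1}$.
\end{thma}

We now turn to Lions' problem. Under \eqref{patch}, the density equals $\rho_+$ on a measurable set $\Omega_t$ and $\rho_-$ outside. The \emph{interface} is the closed set
\[
\Sigma_t:={\rm supp}\,\nabla\rho(t,\cdot).
\]
It contains the \emph{essential boundary} $\partial^e\Omega_t$, which is made of the points where $\Omega_t$ has neither density $0$ nor density $1$. We call $x$ a \emph{regular point} of $\Sigma_t$ if $(\Omega_t-x)/r$ converges in $L^1_{\rm loc}$, as $r\to0$, to a half-space $\{z\cdot\mathbf n<0\}$ with $|\mathbf n|=1$.

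\begin{thma}[Lions' problem at the first blow-up time]\label{thmC}
Assume \eqref{data} and \eqref{patch}, and let $u_0\in\mathcal D^{1,2}$ be divergence-free and of any size. Suppose that $T_*<\infty$.

\smallskip
{\rm(i)} The points of $\partial^e\Omega_{T_*}$ which are not regular form a set of Hausdorff dimension at most $1$.

\smallskip
{\rm(ii)} The whole interface $\Sigma_{T_*}$ is compact and countably $\cH^2$-rectifiable. Moreover, $\cH^2$-almost every $x\in\Sigma_{T_*}$ is a regular point with a tangent plane in the classical sense:
\[
(x'-x)\cdot\mathbf n=o(|x'-x|)\qquad\text{as }\Sigma_{T_*}\ni x'\to x .
\]
\end{thma}

Our last result holds for all times, whatever singularities occur.

\begin{thma}[Lions' problem for global weak solutions]\label{thmD}
Assume \eqref{data} and \eqref{patch}.

\smallskip
{\rm(i)} For every global finite-energy weak solution and every $s\in(1,2]$, there is a compact set $\Gamma\subset\partial\Omega_0$ with
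\[
\cH^s_\infty(\partial\Omega_0\setminus\Gamma)\le C_s\big(\rho_*E_0/\nu^2\big)^s
\]
such that, for all $t\ge0$, the tame trajectories map $\Gamma$ into the regular points of $\Sigma_t$, with bi-Lipschitz constant at most $2$. Furthermore, every point of $\partial\Omega_0$ outside a set of dimension at most $1$ stays regular for a positive time.

\smallskip
{\rm(ii)} If $u_0\in L^2$ is divergence-free, there is a global finite-energy weak solution such that $\Sigma_t$ is compact and has zero volume for every $t\ge0$.
\end{thma}

Taking $s=2$ in (i), the part of $\partial\Omega_0$ that ever loses regularity has area at most $C\Theta(\rho_*E_0/\nu^2)^2$, where $\Theta:=\sup_{x,r}r^{-2}\cH^2(\partial\Omega_0\cap B(x,r))$. This area is small when the energy is small, even if every critical norm of $u_0$ is infinite.

\subsection{A few remarks on the main results}

\paragraph{\underline{Main novelties}}
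First, the constants do not involve any lower bound, modulus of continuity or far-field condition on the density. Second, Theorems \ref{thmA} and \ref{thmB} apply to all weak solutions in the energy class, suitable or not. In this generality they seem to be new even for $\rho\equiv1$. Third, the exceptional sets have codimension two, instead of zero volume. This is what allows us to restrict the flow to a given surface.

\medskip
\paragraph{\underline{The range of exponents}}
Theorem \ref{thmA} is false for $s<1$. Take $\rho\equiv1$ and a small, nonzero, smooth and compactly supported datum. If $\delta$ is small, there are two balls $B'$, $B''$ such that \eqref{bilip} fails at time $1$, with a margin, on all of $B'\times B''$. Now superpose $N$ translates of this datum. As their mutual distances tend to infinity, the solution on $[0,1]$ converges near each of them to the original one. The left-hand side of \eqref{content} is then at least $cN$, while the right-hand side is $O(N^s)$.

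\medskip
\paragraph{\underline{What is not proved}}
Our notion of regularity is pointwise and concerns the flow and the interface. Unlike in \cite{CKN}, we do not show that the exceptional set is closed or $\cH^1$-negligible, nor that the velocity is bounded away from it. We do not show that the interface is a $\mathcal C^{1,\gamma}$ surface near a regular point. Finally, the flow might spread a singular point over a large set at later times. This is why Theorem \ref{thmC} stops at $T_*$.

\subsection{Main difficulties and strategy for the proofs}

\paragraph{\underline{From a linear to a quadratic estimate}}
Gronwall's lemma bounds the deformation along a trajectory by the time integral of $|\nabla u|$. The energy only gives $\nabla u\in L^2$, which has no trace on a surface. We use instead the momentum equation in the form
\[
\nu u=\partial_t\,\Delta^{-1}\mathbb P(\rho u)+\Delta^{-1}\mathbb P\,\nabla\cdot(\rho u\otimes u),
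\]
where $\mathbb P$ is the Leray projector. The first term is a time derivative, so its effect does not accumulate. The second is quadratic and more regular in space. We remove the first term by a change of variables, one dyadic scale at a time. What remains is a deformation rate of size $h_\eta^2$. This is a Riesz potential of the dissipation, and it has traces on sets of any dimension larger than $1+2\eta$.

Trading a derivative of $u$ for a time derivative and a commutator is the idea behind the effective viscous flux for compressible fluids \cite{Hoff,PLL2,BD}. Flows of mollified velocities were used in the regularity theory of the homogeneous equations by Vasseur \cite{Va}.

\medskip
\paragraph{\underline{Transport of lower-dimensional measures}}
Incompressibility preserves volume, but a measure carried by a surface could be concentrated by the flow precisely where $h_\eta$ is large. We therefore stop each trajectory when $\int h_\eta^2\,dt$ reaches a small threshold. The surviving trajectories move in a bi-Lipschitz way, so they cannot concentrate. This in turn bounds the rate at which trajectories are stopped.

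\medskip
\paragraph{\underline{Thin filaments}}
Statements in measure do not see thin filaments of the interface. To exclude them in Theorem \ref{thmC}(ii) and Theorem \ref{thmD}(ii), we use the estimate of Foias, Guillop\'e and Temam \cite{FGT81} and a one-sided Lipschitz bound, as in \cite{CC,BCD,Ga}. The additional point is that this bound has a trace on two-dimensional sets.

\subsection{Some notations and assumptions}
Replacing $(\rho,u)(t,x)$ by $(\rho/\rho_*,\rho_*u/\nu)(\rho_*t/\nu,x)$, we assume from now on that $\nu=\rho_*=1$. We fix $\eta\in(0,\frac12)$ and write $h=h_\eta$. In Sections \ref{s:two}--\ref{s:B}, constants depend only on $\eta$ unless otherwise indicated. For $j\in\Z$ we set
\[
r_j:=2^{-j},\qquad\kappa_j:=\min(r_j^\eta,r_j^{-1/2}),\qquad\sigma_j:=\min(r_j^\eta,1).
\]
Note that $\kappa_j\le1$ and $\sum_{j\in\Z}\kappa_j^{1/2}<\infty$. The time variable is often omitted.

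\subsection{Outline of the paper}
Section \ref{s:two} contains the key estimate on the relative motion of two particles. Theorem \ref{thmA} is proved in Section \ref{s:A} and Theorem \ref{thmB} in Section \ref{s:B}. Section \ref{s:CD} treats the free boundary. Appendix \ref{A} gathers two classical results and a trace inequality.

\section{The relative motion of two particles}\label{s:two}

\subsection{Local estimates}
Fix a radial function $\varphi\in\mathcal C_c^\infty(B(0,1))$ with $\int\varphi=1$ and $\int|x|^2\varphi=0$. Let $u_j:=r_j^{-3}\varphi(\cdot/r_j)*u$. For $n\ge0$ we define the truncated potential
\[
h^{(n)}(t,x)^2:=\int_{\R^3}|\nabla u(t,y)|^2\big(1+(|x-y|+r_n)^{-1-2\eta}\big)\,dy\le h(t,x)^2 .
\]

\begin{lem}[local size of the velocity]\label{lem-loc}
Let $t$ be such that $u(t)\in\mathcal D^{1,2}$. Let $n\ge0$, $j\le n$, $m\ge h^{(n)}(t,x)$ and $B=B(x,8r_j)$. Then
\begin{gather}
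\Big(\fint_B|u-u_j(x)|^2\Big)^{1/2}\le C\kappa_jm,\label{loc1}\\
\Big(\fint_B|u|^2\Big)^{1/2}\le C\min(1,r_j^{-1/2})\,m,\qquad|u_n(x)-u_j(x)|\le C\sigma_jm.\label{loc2}
\end{gather}
If $h(t,x)<\infty$, then $x$ is a Lebesgue point of $u(t)$ and, for some $C_0\ge1$,
\begin{equation}\label{loc3}
|u(x)|\le C_0h(t,x),\qquad|u(x)-u_n(x)|\le C_0r_n^\eta h(t,x).
\end{equation}
\end{lem}

\begin{proof}
By definition of $h^{(n)}$, we have $\int_B|\nabla u|^2\le C\min(1,r_j^{1+2\eta})m^2=Cr_j\kappa_j^2m^2$. Poincar\'e's inequality gives \eqref{loc1}, and hence $|u_j(x)-u_{j-1}(x)|\le C\kappa_jm$. Since $u\in L^6$, we have $u_i(x)\to0$ as $i\to-\infty$. Summing the increments over $i\le j$ and over $j<i\le n$ gives \eqref{loc2}. Taking $m=h(t,x)$ and letting $n\to\infty$ gives the last claim.
\end{proof}

\subsection{The correctors}
The radial function $\psi:=\varphi-2^{-3}\varphi(\cdot/2)$ has zero integral. By Newton's theorem, $\psi=\Delta\theta_1$ with $\theta_1\in\mathcal C_c^\infty(B(0,2))$ radial. As $6\int\theta_1=\int|x|^2\psi=0$, we also have $\theta_1=\Delta\theta$ with $\theta\in\mathcal C_c^\infty(B(0,2))$. Put
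\[
K:=(\Delta\theta)\,\Id-\nabla^2\theta,\qquad K_j:=r_j^{-1}K(\cdot/r_j).
\]
For a constant vector $c\in\R^3$, we define
\[
\Phi_j:=K_j*(\rho u),\qquad R_j[c]:=\sum_{l=1}^3\partial_lK_j*\big(\rho\,(u^l-c^l)\,u\big).
\]
The next lemma is the only place in Sections \ref{s:two}--\ref{s:B} where the momentum equation is used.

\begin{lem}[equation of the correctors]\label{lem-cor}
For every compact interval $I$, we have $\Phi_j\in W^{1,1}(I;\mathcal C^3_b(\R^3))$, and for every $c\in\R^3$,
\begin{equation}\label{eqPhi}
\partial_t\Phi_j+c\cdot\nabla\Phi_j=u_j-u_{j-1}-R_j[c].
\end{equation}
In the setting of Lemma \ref{lem-loc}, the following bounds hold on $B(x,4r_j)$ for $k=0,1,2$:
\begin{align}
|\nabla^k\Phi_j|&\le Cr_j^{2-k}m,\label{b1}\\
|\nabla^k(u_i-u_j(x))|&\le Cr_j^{-k}\kappa_jm&&\text{for }i\in\{j-1,j\},\label{b2}\\
|\nabla^kR_j[c]|&\le C(1+\lambda)r_j^{1-k}\kappa_jm^2&&\text{if }|c-u_j(x)|\le\lambda\sigma_jm.\label{b3}
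\end{align}
\end{lem}

\begin{proof}
The rows of $K_j$ are smooth, compactly supported and divergence-free. Convolving the momentum equation with $K_j$ therefore eliminates the pressure and gives $\partial_t\Phi_j+R_j[0]=\Delta K_j*u$. Since $\nabla\cdot u=0$, the right-hand side equals $r_j^{-3}\psi(\cdot/r_j)*u=u_j-u_{j-1}$. This proves \eqref{eqPhi}, because $R_j[c]=R_j[0]-c\cdot\nabla\Phi_j$. The regularity in time follows from $u\in L^2_tL^6_x$ and $0\le\rho\le1$.

All the kernels are supported in $B(0,2r_j)$, and $|\nabla^kK_j|\le Cr_j^{-1-k}$. Hence \eqref{b1} follows from \eqref{loc2}, and \eqref{b2} from \eqref{loc1}. For \eqref{b3} we use
\[
\fint_B|u|\,|u-c|\le C(1+\lambda)\min(1,r_j^{-1/2})\,\sigma_jm^2=C(1+\lambda)\kappa_jm^2.\qedhere
\]
\end{proof}

Let $I$ be a compact interval of positive length, and let $\gamma:I\to\R^3$ be absolutely continuous. We say that a function $m\in L^2(I)$ \emph{controls $\gamma$ at level $n\ge0$} if
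\[
h^{(n)}(t,\gamma(t))\le m(t)\quad\text{and}\quad|\dot\gamma(t)-u_n(t,\gamma(t))|\le r_n^\eta m(t)\quad\text{for a.e. }t\in I.
\]
Along such a curve, the bound \eqref{b1} is only square integrable in time. The equation upgrades it to a uniform bound.

\begin{lem}[uniform smallness of the correctors]\label{lem-sup}
Assume that $m$ controls $\gamma$ at level $n$ and that $\|m\|_{L^2(I)}\le\eps\le1$. Then, for $j\le n$, $k=0,1,2$ and all $t\in I$,
\begin{equation}\label{sup}
r_j^{k-1}|\nabla^k\Phi_j(t,\cdot)|\le C\eps b_j\quad\text{on }B(\gamma(t),4r_j),\qquad b_j:=r_j|I|^{-1/2}+\kappa_j^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $|z|<4r_j$ and let $\beta(t):=r_j^{k-1}\nabla^k\Phi_j(t,\gamma(t)+z)$. By \eqref{loc2}, we have $|\dot\gamma-u_j(\gamma)|\le C\sigma_jm$. Lemma \ref{lem-cor} with $c=\dot\gamma(t)$ gives, for a.e.\ $t$,
\[
|\beta|\le Cr_jm,\qquad|\dot\beta|\le Cr_j^{-1}\kappa_jm+C\kappa_jm^2.
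\]
Hence $\min_I|\beta|^2\le C\eps^2r_j^2/|I|$ and $\big|\frac d{dt}|\beta|^2\big|\le C\kappa_jm^2(1+|\beta|)$. It follows that
\[
\max_I|\beta|^2\le C\eps^2\big(r_j^2/|I|+\kappa_j+\kappa_j\max_I|\beta|\big),
\]
and Young's inequality concludes the proof.
\end{proof}

\subsection{The key estimate}

\begin{prop}[two-particle estimate]\label{prop-two}
There are $\eps_0,C>0$ with the following property. Assume that $m$ controls $\gamma$ and $\wt\gamma$ at level $n$ on $I$, and that $\|m\|_{L^2(I)}\le\eps\le\eps_0$. Set $D:=\wt\gamma-\gamma$, $f:=\dot\gamma-u_n(\gamma)$ and $\wt f:=\dot{\wt\gamma}-u_n(\wt\gamma)$. Then
\begin{equation}\label{two}
|D(t)-D(t')|\le C\eps|D(t')|+C\int_I(|f|+|\wt f|)\,d\tau\qquad\text{for all }t,t'\in I .
\end{equation}
\end{prop}

\begin{proof}
Let $j_*$ be the smallest integer with $r_{j_*}^2\le|I|$, and let $j_0:=\min(j_*,n)$. Then
\begin{equation}\label{j0}
r_{j_0}\ge\tfrac12|I|^{1/2}\qquad\text{and}\qquad\omega_J:=\sum_{J<j\le n}b_j\le C\quad\text{for }j_0\le J\le n.
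\end{equation}

\medskip
\noindent\underline{Step 1: removal of the small scales.}\\
Define curves $Z_j$ by descending induction:
\[
Z_n:=\gamma,\qquad Z_{j-1}(t):=Z_j(t)-\Phi_j(t,Z_j(t))\quad\text{for }j_0<j\le n.
\]
If $\eps_0$ is small, \eqref{sup} gives $|\Phi_j|\le r_j$ and $|\nabla\Phi_j|\le1$ on $B(\gamma,4r_j)$. By induction, $|Z_j-\gamma|\le\sum_{j<i\le n}r_i<r_j$.

Let $f_j:=\dot Z_j-u_j(Z_j)$, so that $f_n=f$. We differentiate $Z_{j-1}$ and use \eqref{eqPhi} with $c=u_j(Z_j)$. This yields
\begin{equation}\label{rec}
f_{j-1}=\big(\Id-\nabla\Phi_j(Z_j)\big)f_j+e_j(Z_j),
\end{equation}
where the vector field
\[
e_j(z):=R_j[u_j(z)](z)+u_{j-1}(z)-u_{j-1}\big(z-\Phi_j(z)\big)
\]
does not depend on the curve. We claim that
\begin{equation}\label{ej}
|e_j|+r_j|\nabla e_j|\le Cr_j\kappa_jm^2\qquad\text{on }B(\gamma,2r_j).
\end{equation}
Indeed, we can write
\begin{multline*}
e_j(z)=R_j[u_j(\gamma)](z)-\big(u_j(z)-u_j(\gamma)\big)\cdot\nabla\Phi_j(z)\\
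+\int_0^1\Phi_j(z)\cdot\nabla u_{j-1}\big(z-\tau\Phi_j(z)\big)\,d\tau .
\end{multline*}
The first term is estimated by \eqref{b3}. The other two are estimated by \eqref{b1} and \eqref{b2}, since $z-\tau\Phi_j(z)\in B(\gamma,3r_j)$ and $|\nabla\Phi_j|\le1$.

The product $\prod_{j_0<j\le n}(1+C\eps b_j)$ is bounded. Thus \eqref{rec} and \eqref{ej} give
\begin{equation}\label{fj}
|f_j|\le C\big(|f|+r_jm^2\big)\qquad\text{for }j_0\le j\le n.
\end{equation}
We define $\wt Z_j$ and $\wt f_j$ from $\wt\gamma$ in the same way. They satisfy the corresponding bounds.

\medskip
\noindent\underline{Step 2: control of the differences.}\\
If a function $F$ satisfies $|F|+r_j|\nabla F|\le A$ on $B(\gamma,2r_j)\cup B(\wt\gamma,2r_j)$, then
\begin{equation}\label{elem}
|F(\wt Z_j)-F(Z_j)|\le2A\min\big(1,|D_j|/r_j\big),\qquad D_j:=\wt Z_j-Z_j.
\end{equation}
This is clear if $|D_j|\ge r_j$. Otherwise the segment $[Z_j,\wt Z_j]$ lies in $B(\gamma,2r_j)$.

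With $F=\Phi_j$ we get $|D_{j-1}-D_j|\le C\eps b_j|D_j|$. Therefore, for $\eps_0$ small,
\begin{equation}\label{DJ}
|D_J-D|\le C\eps\omega_J|D|\le\tfrac1{10}|D|\qquad\text{for }j_0\le J\le n.
\end{equation}
Next, let $q_j:=\wt f_j-f_j$. By \eqref{rec},
\[
q_{j-1}=\big(\Id-\nabla\Phi_j(Z_j)\big)q_j-\big(\nabla\Phi_j(\wt Z_j)-\nabla\Phi_j(Z_j)\big)\wt f_j+e_j(\wt Z_j)-e_j(Z_j).
\]
We apply \eqref{elem} to $\nabla\Phi_j$ and to $e_j$, and we use \eqref{fj} for $\wt f_j$. This gives
\[
|q_{j-1}|\le(1+C\eps b_j)|q_j|+C\eps b_j\big(|\wt f|+m^2|D|\big)+C\kappa_jm^2|D|.
\]
Since $\kappa_j\le b_j$ and $q_n=\wt f-f$, we obtain for $j_0\le J\le n$
\begin{equation}\label{qJ}
\dot D_J=u_J(\wt Z_J)-u_J(Z_J)+q_J,\qquad|q_J|\le C\big(|f|+|\wt f|+\omega_Jm^2|D|\big).
\end{equation}

\medskip
\noindent\underline{Step 3: the large scales.}\\
We take $J=j_0$. By \eqref{loc2}, \eqref{elem} and \eqref{j0},
\[
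|u_{j_0}(\wt Z_{j_0})-u_{j_0}(Z_{j_0})|\le C|I|^{-1/2}m|D|,
\]
and $\int_I|I|^{-1/2}m\,dt\le\eps$. Integrating \eqref{qJ} and using \eqref{DJ}, we find
\[
|D(t)-D(t')|\le C\eps\max_I|D|+C\int_I(|f|+|\wt f|)\,d\tau .
\]
We take the maximum over $t$ and use $\max_I|D|\le|D(t')|+\max_I|D-D(t')|$. For $\eps_0$ small, this gives \eqref{two}.
\end{proof}

\begin{cor}[bi-Lipschitz estimate]\label{cor-two}
There are $\eps_1,C_1>0$, with $C_1\eps_1\le\frac1{10}$ and $5C_0\eps_1\le\eps_0$, such that the following holds on any interval $I$ and for all $\eps\le\eps_1$. Assume that $\gamma$ and $\wt\gamma$ are
\begin{itemize}
\item either two trajectories of $u$, along each of which $\int_Ih^2\,dt\le\eps^2$,
\item or two trajectories of $u_n$, along each of which $\int_I(h^{(n)})^2\,dt\le\eps^2$.
\end{itemize}
Then $D=\wt\gamma-\gamma$ satisfies $|D(t)-D(t')|\le C_1\eps|D(t')|$ for all $t,t'\in I$.
\end{cor}

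\begin{proof}
We may assume that $I$ is compact. In the second case, $f=\wt f=0$ and we take $m=h^{(n)}(\gamma)+h^{(n)}(\wt\gamma)$. In the first case, \eqref{loc3} shows that $m=C_0(h(\gamma)+h(\wt\gamma))$ controls both curves at every level $n$. The last term of \eqref{two} is then $O(r_n^\eta)$, and we let $n\to\infty$.
\end{proof}

\begin{lem}[basic properties of tame trajectories]\label{lem-tame}
Two tame trajectories on the same interval which meet coincide. For every $t_0$ and almost every $x$, the curve $X(\cdot,t_0,x)$ satisfies $\int h^2\,dt<\infty$. All the trajectories of a strong solution are tame on $[0,T]$ for $T<T_*$.
\end{lem}

\begin{proof}
As $h_\eta\le2h_{\eta'}$ for $\eta\le\eta'$, we can use the same $\eta$ for the two trajectories. The set of times at which they agree is closed, and it is open by Corollary \ref{cor-two}. Next, if $|E|<\infty$, the preservation of volume gives
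\[
\int_Eh(t,X(t,t_0,x))^2\,dx\le C(1+|E|)\|\nabla u(t)\|_{L^2}^2,
\]
which proves the second claim. The third follows from Hardy's inequality, which gives $h(t,x)\le C\|\nabla u(t)\|_{H^1}$.
\end{proof}

\section{Proof of the quantitative estimate, Theorem \ref{thmA}}\label{s:A}

Let $I$ and $t_0$ be as in Theorem \ref{thmA}. For $\eps\le\eps_1$, we denote by $G_\eps$ the set of points $\gamma(t_0)$, where $\gamma$ ranges over the trajectories on $I$ with $\int_Ih(t,\gamma(t))^2\,dt\le\eps^2$.

\begin{prop}[stopping-time estimate]\label{prop-stop}
The set $G_\eps$ is closed. Let $s>1+2\eta$, and let $\mu$ be a probability measure such that $\mu(B(x,r))\le r^s$ for all $x$ and $r$. Then
\begin{equation}\label{stop}
\mu(\R^3\setminus G_\eps)\le C_2\,\eps^{-2}\int_I\|\nabla u\|_{L^2}^2\,dt,\qquad C_2=C_2(s,\eta).
\end{equation}
\end{prop}

\begin{proof}
\noindent\underline{Step 1: compactness.}\\
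Write $u_\infty:=u$ and $h^{(\infty)}:=h$. Let $n_k\to\infty$, the value $n_k=\infty$ being allowed. Let $\gamma_k$ be a trajectory of $u_{n_k}$ with $\int_Ih^{(n_k)}(\gamma_k)^2\,dt\le\eps^2$, and assume that $\gamma_k(t_0)\to x$. We claim that $x\in G_\eps$.

By Lemma \ref{lem-loc}, $\dot\gamma_k$ is bounded in $L^2(I)$. A subsequence thus converges locally uniformly to a curve $\gamma$. Fatou's lemma, in space and then in time, gives $\int_Ih(\gamma)^2\,dt\le\eps^2$. For $0\le j\le n_k$, Lemma \ref{lem-loc} also gives
\[
\Big|\gamma_k(t)-\gamma_k(t_0)-\int_{t_0}^tu_j(\tau,\gamma_k(\tau))\,d\tau\Big|\le Cr_j^\eta\eps|t-t_0|^{1/2}.
\]
We let $k\to\infty$, and then $j\to\infty$ with the help of \eqref{loc3}. This shows that $\gamma$ is a trajectory of $u$, and proves the claim. In particular $G_\eps$ is closed.

\medskip
\noindent\underline{Step 2: the stopping time.}\\
Let $X_n(t,x)$ be the flow of $u_n$ with $X_n(t_0,x)=x$. For $t\in I^+:=I\cap[t_0,\infty)$, set
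\[
a_n(t,x):=\int_{t_0}^th^{(n)}(\tau,X_n(\tau,x))^2\,d\tau,\qquad A_n(t):=\{x;\ a_n(t,x)\le\eps^2/2\}.
\]
The function $a_n$ is finite and continuous, because $h^{(n)}\le C_n\|\nabla u\|_{L^2}$. By Corollary \ref{cor-two} on $[t_0,t]$,
\[
|X_n(t,x)-X_n(t,x')|\ge\tfrac12|x-x'|\qquad\text{for }x,x'\in A_n(t).
\]
Hence the image $\mu_t$ under $X_n(t,\cdot)$ of the restriction of $\mu$ to $A_n(t)$ satisfies $\mu_t(B(y,r))\le\min(1,(4r)^s)$. As $s>1+2\eta$, this implies
\[
\sup_y\int\big(1+|z-y|^{-1-2\eta}\big)\,d\mu_t(z)\le C(s,\eta).
\]
By Fubini's theorem, $\int h^2\,d\mu_t\le C(s,\eta)\|\nabla u(t)\|_{L^2}^2$.

If $x$ leaves $A_n(t)$ at some time, then $a_n(\cdot,x)$ has increased by $\eps^2/2$ before it does. Therefore
\[
\frac{\eps^2}2\,\mu\Big(\R^3\setminus\bigcap_{t\in I^+}A_n(t)\Big)\le\int_{I^+}\!\int h^2\,d\mu_t\,dt\le C(s,\eta)\int_{I^+}\|\nabla u\|_{L^2}^2\,dt.
\]
The same argument applies for $t\le t_0$. Thus the set
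\[
F_n:=\Big\{x;\ \int_Ih^{(n)}(t,X_n(t,x))^2\,dt>\eps^2\Big\}
\]
has $\mu$-measure at most the right-hand side of \eqref{stop}. By Step 1, a point outside $G_\eps$ belongs to $F_n$ for all large $n$. Fatou's lemma gives \eqref{stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\eta:=(\min(s,2)-1)/4$ and $\eps:=\min(\eps_1,\delta/C_1)$, so that $\eps\ge c_s\delta$. Let
\[
L:=2C_2\eps^{-2}\int_I\|\nabla u\|_{L^2}^2\,dt .
\]
If $L=0$, then $u=0$ on $I$ and there is nothing to prove. Otherwise we pass to the solution $(\rho,Lu)(L^2t,Lx)$. This rescaling preserves tameness and divides the dissipation by $L$. For the rescaled solution, the right-hand side of \eqref{stop} equals $\frac12$.

Consider a finite measure $\mu$ carried by $\R^3\setminus G_\eps$, with $\mu(B(x,r))\le r^s$ for all balls. Its mass is less than $1$, since otherwise its normalization would contradict \eqref{stop}. By Lemma \ref{frostman}, $\cH^s_\infty(\R^3\setminus G_\eps)\le C$. We set $G:=L\,G_\eps$. Then \eqref{content} follows by scaling, and \eqref{bilip} is Corollary \ref{cor-two}.
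\end{proof}

\section{Proof of the partial regularity of the flow, Theorem \ref{thmB}}\label{s:B}

\subsection{The exceptional set}
Let $S(t_0)$ be the set of points for which the conclusion of (i) fails. We apply Theorem \ref{thmA} with $\delta=\frac12$ on $I=[t_0-\tau,t_0+\tau]\cap[0,T]$. The resulting set $G$ is disjoint from $S(t_0)$. Letting $\tau\to0$ in \eqref{content}, we get $\cH^s_\infty(S(t_0))=0$ for every $s\in(1,3]$. This proves (i).

\subsection{Linearization on a short interval}
In this subsection, $I$ is a compact interval having $t_0$ as an endpoint, and $\gamma$ is a trajectory with
\begin{equation}\label{short}
\int_Ih(t,\gamma(t))^2\,dt\le\eps_1^2/2 .
\end{equation}
Let $x_0:=\gamma(t_0)$. We denote by $\mathcal G$ the set of $y$ such that $X(\cdot,t_0,y)$ is a trajectory along which $\int_Ih^2\,dt\le\eps_1^2$. We write $D^y(t):=X(t,t_0,y)-\gamma(t)$.

\begin{lem}[neighbors of a tame trajectory]\label{lem-dens}
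The set $\mathcal G$ has density one at $x_0$.
\end{lem}

\begin{proof}
The kernel $k(x):=1+|x|^{-1-2\eta}$ satisfies $\fint_{B(x,r)}k\le Ck(x)$ for all $x$ and $r$. Hence, whenever $h(t,x)<\infty$, the quantity
\[
\Lambda_r(t,x):=\fint_{B(x,r)}|h(t,y)^2-h(t,x)^2|\,dy
\]
is at most $Ch(t,x)^2$, and it tends to $0$ with $r$ by dominated convergence in \eqref{defh}.

For a.e.\ $y\in B(x_0,r)$, let $a(t,y)$ be the integral of $|h(X(\cdot,t_0,y))^2-h(\gamma)^2|$ over the interval between $t_0$ and $t$. It is finite by Lemma \ref{lem-tame}. As long as $a(t,y)\le\eps_1^2/2$, Corollary \ref{cor-two} gives $X(t,t_0,y)\in B(\gamma(t),2r)$. If this threshold is never exceeded, then $y\in\mathcal G$. Since $X$ preserves volume, we obtain
\[
\frac{\eps_1^2}2\,|B(x_0,r)\setminus\mathcal G|\le|B(0,2r)|\int_I\Lambda_{2r}(t,\gamma(t))\,dt=o(r^3).\qedhere
\]
\end{proof}

\begin{prop}[first-order expansion]\label{prop-lin}
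There are invertible matrices $M(t)$, continuous in $t\in I$, such that for all $y\in\mathcal G$ close to $x_0$,
\[
\sup_{t\in I}|D^y(t)-M(t)(y-x_0)|\le C_I|y-x_0|^{1+\eta/6}.
\]
The constant $C_I$ depends only on $\eta$ and $|I|$.
\end{prop}

\begin{proof}
\noindent\underline{Step 1: a moving frame.}\\
Let $r$ be small. By Lemma \ref{lem-dens}, there are $y_1,y_2,y_3\in\mathcal G$ with $|y_i-x_0-r\mathbf e_i|\le r/100$, where $(\mathbf e_i)$ is the canonical basis. Let $F(t)$ be the matrix with columns $D^{y_i}(t)$. By Corollary \ref{cor-two}, $|D^{y_i}(t)-r\mathbf e_i|\le r/8$ on $I$. Hence $M_r(t):=F(t)F(t_0)^{-1}$ is continuous in $t$, and it is bounded together with its inverse, uniformly in $r$. We claim that
\begin{equation}\label{Mr}
\sup_{t\in I}|D^y(t)-M_r(t)(y-x_0)|\le C_Ir^{1+\eta/6}\qquad\text{for }y\in\mathcal G\cap B(x_0,r).
\end{equation}

Let $m$ be $C_0$ times the sum of the values of $h$ along $\gamma$ and along the trajectories issued from $y_1,y_2,y_3,y$. It controls these five curves at every level, and $\|m\|_{L^2(I)}\le\eps_0$. Choose $J$ with $r^{1/3}\le r_J<2r^{1/3}$. For $r$ small we have $J\ge\max(j_*,0)$.

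Take $n>J$. We apply the construction of Proposition \ref{prop-two} to $\gamma$ and to each of the four other curves, and we stop at level $J$. Note that $\omega_J\le C_Ir^{\eta/6}$, and that the curve $Z_J$ built from $\gamma$ is the same for the four pairs. By \eqref{b2} and Taylor's formula, \eqref{qJ} takes the form
\[
\dot D_J=A(t)D_J+E,\qquad A(t):=\nabla u_J(t,Z_J(t)),
\]
where $|E|\le C(r_n^\eta m+\omega_Jrm^2+r^2r_J^{-2}m)$. For $n$ large, we thus have $\int_I|E|\,dt\le C_Ir^{1+\eta/6}$.

Let $F_J$ be the matrix with columns $D_J^{y_i}$, and let $E_F$ be the matrix of the corresponding errors. By \eqref{DJ}, $|F_J^{-1}|\le C/r$. The matrix $A$ cancels in the identity
\[
\frac d{dt}\big(F_J^{-1}D^y_J\big)=F_J^{-1}\big(E^y-E_FF_J^{-1}D_J^y\big).
\]
So $F_J^{-1}D_J^y$ varies by at most $C_Ir^{\eta/6}$ on $I$. By \eqref{DJ}, the same holds for $F^{-1}D^y$. Multiplying by $F(t)$ gives \eqref{Mr}.

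\medskip
\noindent\underline{Step 2: convergence of the frames.}\\
We apply \eqref{Mr} to the three points chosen at scale $r/2$. This gives $\sup_I|M_r-M_{r/2}|\le C_Ir^{\eta/6}$. Along dyadic values of $r$, the matrices $M_r$ therefore converge uniformly to an invertible matrix $M$, with $|M_r-M|\le C_Ir^{\eta/6}$. It remains to use \eqref{Mr} with $r/2\le|y-x_0|<r$.
\end{proof}

\subsection{End of the proof}
Under \eqref{short}, Lemma \ref{lem-dens} and Proposition \ref{prop-lin} give \eqref{apdiff}. In general, we cut $I$ into finitely many intervals satisfying \eqref{short}, with $t_0$ among the cutting points. The rescaled maps
\[
Y_r(t,t')(z):=r^{-1}\big(X(t,t',\gamma(t')+rz)-\gamma(t)\big)
\]
preserve volume and satisfy $Y_r(t,t_0)=Y_r(t,t')\circ Y_r(t',t_0)$ almost everywhere. Suppose that both factors converge locally in measure to linear maps. The inner one sends most of a given ball into a fixed ball and preserves volume. So the composition converges locally in measure to the product of the limits, uniformly in $t$ if this holds for the outer factor. By induction, we get \eqref{apdiff} on $I$. The same argument applied to $Y_r(t_0,t)\circ Y_r(t,t_0)=\Id$ gives $M(t_0,t)M(t,t_0)=\Id$. \qed

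\section{Proof of Theorems \ref{thmC} and \ref{thmD}}\label{s:CD}

We assume \eqref{patch} throughout this section.

\subsection{Regular points}

\begin{lem}[transport of regular points]\label{lem-reg}
Let $\gamma$ be a tame trajectory on $[0,t_1]$. If $\gamma(0)\in\partial\Omega_0$, then $\gamma(t)$ is a regular point of $\Sigma_t$ for all $t\le t_1$, and its normal $\mathbf n(t)$ is continuous in $t$. If $\gamma(0)\notin\partial\Omega_0$, then $\gamma(t)\notin\partial^e\Omega_t$.
\end{lem}

\begin{proof}
For a.e.\ $z$, we have $\rho(t,\gamma(t)+rz)=\rho_0\big(\gamma(0)+rY_r(0,t)(z)\big)$. By Theorem \ref{thmB}, $Y_r(0,t)$ converges locally in measure to $M(t,0)^{-1}$. If $\gamma(0)\notin\partial\Omega_0$, the rescaled density thus converges locally in measure to $\rho_+$ or to $\rho_-$. Otherwise, let $\mathbf n_0$ be the outer normal to $\Omega_0$ at $\gamma(0)$. The limit is then $\rho_+$ on $\{M(t,0)^{-1}z\cdot\mathbf n_0<0\}$ and $\rho_-$ on the opposite half-space.
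\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}{\rm(i)} and Theorem \ref{thmD}{\rm(i)}]
Every $x\notin S(T_*)$ is the endpoint of a tame trajectory defined near $T_*$. By Lemma \ref{lem-tame}, it extends to a tame trajectory on $[0,T_*]$. By Lemma \ref{lem-reg}, either $x$ is regular or $x\notin\partial^e\Omega_{T_*}$. This proves Theorem \ref{thmC}(i).

For Theorem \ref{thmD}(i), we apply Theorem \ref{thmA} with $I=[0,\infty)$, $t_0=0$ and $\delta=\frac12$, and we set $\Gamma:=G\cap\partial\Omega_0$. The energy inequality and Lemma \ref{lem-reg} give the first claim. The second claim holds at every point of $\partial\Omega_0\setminus S(0)$.
\end{proof}

\subsection{An additional a priori estimate}
Let $\dot\Delta_j$ be the homogeneous Littlewood-Paley blocks. For $v\in L^6(\R^3)$, we set
\[
\cN(v):=\sum_{j\in\Z}2^{3j/2}\|\dot\Delta_jv\|_{L^2}.
\]
If $\cN(v)<\infty$, then $v$ is uniformly continuous. Moreover,
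\begin{equation}\label{interp}
\|v\|_{L^\infty}\le C\cN(v)\le C\|\nabla v\|_{L^2}^{1/2}\|\nabla^2v\|_{L^2}^{1/2}.
\end{equation}
The following argument goes back to \cite{FGT81}.

\begin{prop}[Foias-Guillop\'e-Temam bound]\label{prop-FGT}
In the setting of Theorem \ref{thmC}, the bound
\begin{equation}\label{FGT}
\int_0^T\cN(u(t))\,dt<\infty\tag{FGT}
\end{equation}
holds with $T=T_*$. In the setting of Theorem \ref{thmD}{\rm(ii)}, there is a global weak solution satisfying \eqref{FGT} for all finite $T$.
\end{prop}

\begin{proof}
Consider the strong solution and let $y:=\|\nabla u\|_{L^2}^2$. We test the momentum equation with $u_t$. This is legitimate for a.e.\ $t$: the function $\rho-\rho_-$ has compact support, so either $u_t\in H^1$ or $\rho$ has compact support. We then use the Stokes estimate and Sobolev's inequality,
\[
\|\nabla^2u\|_{L^2}\le C\big(\|\sqrt\rho u_t\|_{L^2}+\|u\cdot\nabla u\|_{L^2}\big),\qquad\|u\cdot\nabla u\|_{L^2}^2\le Cy^{3/2}\|\nabla^2u\|_{L^2}.
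\]
As in \cite{PT}, this gives
\begin{equation}\label{H1}
y'+c\|\nabla^2u\|_{L^2}^2\le Cy^3 .
\end{equation}
Dividing by $(1+y)^2$ and integrating, we get
\[
\int_0^T(1+y)^{-2}\|\nabla^2u\|_{L^2}^2\,dt\le C(1+E_0).
\]
By H\"older's inequality,
\begin{equation}\label{FGT2}
\int_0^T\|\nabla u\|_{L^2}^{1/2}\|\nabla^2u\|_{L^2}^{1/2}\,dt\le C(1+E_0)^{1/4}(T+E_0)^{3/4},
\end{equation}
and \eqref{FGT} follows from \eqref{interp}.

For the second claim, we follow the classical construction of weak solutions. In the ball $B(0,R)$, with no-slip condition, one transports a smooth positive density exactly and projects the momentum equation on finitely many eigenfunctions of the Stokes operator $\mathcal A$. Up to subsequences, these approximations converge to a weak solution in the ball \cite{Si}. As $R\to\infty$, the latter converge to a weak solution in $\R^3$ \cite[Chapter 2]{PLL}.

Both $u_t$ and $\mathcal Au$ are admissible test functions in the scheme. So \eqref{H1} and \eqref{FGT2} hold with $\|\mathcal Au\|_{L^2}$ in place of $\|\nabla^2u\|_{L^2}$, and by scaling the constants do not depend on $R$. Let $\chi\in\mathcal C^\infty_c(B(0,1))$ be equal to $1$ near the origin. Then
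\[
\cN(\chi(\cdot/R)u)\le C\|\nabla u\|_{L^2}^{1/2}\|\mathcal Au\|_{L^2}^{1/2}.
\]
The functional $\int_0^T\cN\,dt$ is weakly lower semicontinuous on $L^2(0,T;L^6)$, so the bound passes to both limits.
\end{proof}

Under \eqref{FGT}, we have $u\in L^1(0,T;L^\infty)$, and $u_n\to u$ in this space. Set
\[
g(t,x):=\sup_{y\ne x}\frac{|u(t,y)-u(t,x)|}{|y-x|}.
\]
Let $\gamma$ be a trajectory on $[t,t_1]$ with $\ell:=\int_t^{t_1}g(\tau,\gamma(\tau))\,d\tau<\infty$. For \emph{any} other trajectory $\wt\gamma$, tame or not, Gronwall's lemma shows that $D=\wt\gamma-\gamma$ satisfies
\begin{equation}\label{onesided}
|D(t)-D(t_1)|\le(e^\ell-1)|D(t_1)|.
\end{equation}
In particular, $\gamma$ is the only trajectory ending at $\gamma(t_1)$.

\begin{lem}[origin of the interface]\label{lem-orig}
Assume \eqref{FGT} and let $t\le T$. Every $x\in\Sigma_t$ is the position at time $t$ of a trajectory issued from $\partial\Omega_0$. In particular, $\Sigma_t$ is compact.
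\end{lem}

\begin{proof}
Let $B$ be a ball centered at $x$. The function $\rho(t)$ is not a.e.\ constant on $B$. Let $\rho_n$ be obtained by transporting $\rho_0$ with $u_n$. By Theorem \ref{thm-DL}, $\rho_n(t)$ is not a.e.\ constant on $B$ for $n$ large. The preimage of $B$ under the flow of $u_n$ is connected, so it meets $\partial\Omega_0$. We let $n\to\infty$ while shrinking $B$ to $x$, and conclude by the Arzel\`a-Ascoli theorem.
\end{proof}

\subsection{The whole interface}

\begin{proof}[Proof of Theorem \ref{thmD}{\rm(ii)}]
Take the solution given by Proposition \ref{prop-FGT} and fix $t>0$. Let $Q$ be a unit cube. The image under $X(\tau,t,\cdot)$ of the Lebesgue measure on $Q$ gives mass at most $\min(1,Cr^3)\le Cr^2$ to any ball of radius $r$. By Lemma \ref{lem-trace},
\[
\int_Q\int_0^tg(\tau,X(\tau,t,x))\,d\tau\,dx\le C\int_0^t\cN(u)\,d\tau<\infty .
\]
By \eqref{onesided}, for a.e.\ $x$ the curve $X(\cdot,t,x)$ is the only trajectory ending at $x$. Since $|\partial\Omega_0|=0$, for a.e.\ $x$ it does not start on $\partial\Omega_0$. Lemma \ref{lem-orig} gives $|\Sigma_t|=0$.
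\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}{\rm(ii)}]
Compactness follows from Lemma \ref{lem-orig}. Recall that for $t<T_*$, the set $\Sigma_t=X(t,0,\partial\Omega_0)$ is a $\mathcal C^1$ surface.

\medskip
\noindent\underline{Step 1: an $\cH^2$-negligible set.}\\
Let $t_k\uparrow T_*$. We apply Theorem \ref{thmA} with $I=[t_k,T_*]$, $t_0=T_*$, $s=2$ and $\delta=\frac12$. This gives closed sets $G_k$ with $\cH^2(\R^3\setminus\bigcup_kG_k)=0$. Consider the Borel sets
\[
N_k:=\Big\{x\in G_k;\ \int_{t_k}^{T_*}g(t,\gamma_x(t))\,dt=\infty\Big\}.
\]
Suppose that $\cH^2(N_k)>0$. By Lemma \ref{frostman}, $N_k$ carries a probability measure $\mu$ with $\mu(B(x,r))\le C_\mu r^2$. By \eqref{bilip}, its images under the maps $x\mapsto\gamma_x(t)$ satisfy the same bound, with $16C_\mu$ in place of $C_\mu$. Lemma \ref{lem-trace} and \eqref{FGT} then give
\[
\int_{N_k}\int_{t_k}^{T_*}g(t,\gamma_x(t))\,dt\,d\mu(x)<\infty,
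\]
which is absurd. Hence $\cH^2(N_k)=0$.

\medskip
\noindent\underline{Step 2: rectifiability.}\\
Let $x\in\Sigma_{T_*}\cap G_k\setminus N_k$. By \eqref{onesided}, $\gamma_x$ is the only trajectory ending at $x$. By Lemma \ref{lem-orig}, it comes from $\partial\Omega_0$, so that $\gamma_x(t)\in\Sigma_t$ for $t<T_*$. The map $x\mapsto\gamma_x(t_k)$ is thus a bi-Lipschitz embedding of $\Sigma_{T_*}\cap G_k\setminus N_k$ into the surface $\Sigma_{t_k}$. With Step 1, this proves that $\Sigma_{T_*}$ is countably $\cH^2$-rectifiable.

\medskip
\noindent\underline{Step 3: the tangent plane.}\\
Let $x$ be as in Step 2. By Lemma \ref{lem-reg}, it is a regular point, and the normal $\mathbf n(t)$ at $\gamma_x(t)$ is continuous up to $T_*$. For $x'\in\Sigma_{T_*}$, let $\wt\gamma$ be a trajectory given by Lemma \ref{lem-orig}, and let $D:=\wt\gamma-\gamma_x$.

Fix $t\in[t_k,T_*)$ and set $\ell(t):=\int_t^{T_*}g(\tau,\gamma_x(\tau))\,d\tau$. By \eqref{onesided}, $|D(t)|\le e^{\ell(t)}|x'-x|$. Both $\wt\gamma(t)$ and $\gamma_x(t)$ lie on the $\mathcal C^1$ surface $\Sigma_t$, so $D(t)\cdot\mathbf n(t)=o(|x'-x|)$ as $x'\to x$. Using \eqref{onesided} once more,
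\[
\limsup_{\Sigma_{T_*}\ni x'\to x}\frac{|(x'-x)\cdot\mathbf n(T_*)|}{|x'-x|}\le|\mathbf n(t)-\mathbf n(T_*)|+e^{\ell(t)}-1 .
\]
The right-hand side tends to $0$ as $t\to T_*$.
\end{proof}

\appendix
\section{Measures, flows and a trace inequality}\label{A}

We first state the two classical results used above.

\begin{lem}[Frostman's lemma; {\cite[Theorem 8.8]{Ma}}]\label{frostman}
Let $E\subset\R^3$ be a Borel set and $s\in(0,3]$. Then $\cH^s_\infty(E)\le C\sup\mu(E)$, where the supremum runs over the measures with compact support in $E$ such that $\mu(B(x,r))\le r^s$ for all $x$ and $r$. Moreover, $\cH^s_\infty(E)=0$ if and only if $\cH^s(E)=0$.
\end{lem}

\begin{thm}[DiPerna-Lions flow; {\cite{DL}}]\label{thm-DL}
Let $T<\infty$ and let $u\in L^2(0,T;\mathcal D^{1,2})$ be divergence-free. There are volume-preserving maps $X(t,t_0,\cdot)$ such that, for all $t_0,t'\in[0,T]$ and a.e.\ $x$, the curve $X(\cdot,t_0,x)$ is a trajectory equal to $x$ at time $t_0$, and
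\[
X(\cdot,t_0,x)=X(\cdot,t',X(t',t_0,x)).
\]
For $\rho_0\in L^\infty$, the continuity equation has a unique bounded solution. It is given by $\rho(t)=\rho_0\circ X(0,t,\cdot)$ and belongs to $\mathcal C([0,T];L^1_{\rm loc})$. It is the limit in this space of the solutions associated with mollifications of $u$.
\end{thm}

The last lemma is a trace version of the one-sided Lipschitz estimates of \cite{CC,BCD,Ga}.

\begin{lem}[trace of the pointwise Lipschitz constant]\label{lem-trace}
Let $\mu$ be a probability measure with $\mu(B(x,r))\le Ar^2$ for all $x$ and $r$. If $v\in L^6(\R^3)$ and $\cN(v)<\infty$, then
\[
\int g[v]\,d\mu\le CA^{1/2}\cN(v),\qquad g[v](x):=\sup_{y\ne x}\frac{|v(y)-v(x)|}{|y-x|}.
\]
\end{lem}

\begin{proof}
We claim that for all $j\in\Z$ and $\lambda>0$,
\begin{equation}\label{weak}
\mu\{g[\dot\Delta_jv]>\lambda\}\le CA\lambda^{-2}\,2^{3j}\|\dot\Delta_jv\|_{L^2}^2 .
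\end{equation}
The proof of \eqref{weak} does not use the total mass of $\mu$, so by scaling we may take $j=0$. Let $w:=\dot\Delta_0v$. For $p\in\Z^3$, let $a_p:=\sup_{B(p,2)}(|w|+|\nabla w|)$. The inequalities of Sobolev and Bernstein give
\[
\sum_pa_p^2\le C\|w\|_{H^3}^2\le C\|w\|_{L^2}^2 .
\]
We estimate $|w(y)-w(x)|$ by the mean value theorem if $|y-x|\le1$, and by $|w(x)|+|w(y)|$ otherwise. This yields
\[
g[w](x)\le C\sup_p\frac{a_p}{1+|x-p|}.
\]
Thus $\{g[w]>\lambda\}$ is covered by the balls $B(p,Ca_p/\lambda)$, and \eqref{weak} follows.

Since $\mu$ is a probability measure, integrating \eqref{weak} in $\lambda$ gives
\[
\int g[\dot\Delta_jv]\,d\mu\le CA^{1/2}2^{3j/2}\|\dot\Delta_jv\|_{L^2}.
\]
We conclude by summing over $j$, as $g[v]\le\sum_jg[\dot\Delta_jv]$.
\end{proof}

\end{document}
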